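\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TFAb}{\operatorname{TFAb}}
\newcommand{\FD}{\operatorname{FD}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Short proofs for $\TFAb_r$ and $\FD_r$]{Groups of finite rank and fields of finite transcendence degree: short proofs of the reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\TFAb_r$ for the torsion-free abelian groups of rank $r$, and $\FD_r$ for the fields of transcendence degree $r$ over $\Q$. Ho, Knight, and Miller proved that there is a functorial Turing computable embedding of $\TFAb_r$ in $\FD_r$. We give a short proof, in which the field attached to a group is realized as a field of meromorphic functions, and the monomials are recognized as the functions with no zeros or poles. We also reprove their other two reduction theorems. We embed $\FD_r$ in $\FD_{r+1}$ using only square roots of power series. We show that isomorphism on $\TFAb_1$ is $\Sigma^0_3$-complete under computable countable reducibility by defining the required groups with one formula.
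\end{abstract}

\maketitle

\section{Introduction}

A torsion-free abelian group of rank $r$ lies between $\Z^r$ and $\Q^r$. In much the same way, a field of characteristic $0$ and transcendence degree $r$ lies between $\Q(t_1,\ldots,t_r)$ and its algebraic closure. We denote these two classes by $\TFAb_r$ and $\FD_r$, taking all structures to have universe $\omega$. Their classification problems can be compared using the Borel reducibility $\le_B$ of Friedman and Stanley \cite{FS}. Hjorth \cite{H} and Thomas \cite{T} proved that $\TFAb_r<_B\TFAb_{r+1}$ for all $r\ge1$. For fields, Thomas and Velickovic \cite{TV} proved that the complexity eventually stops growing.

Ho, Knight, and Miller \cite{HKM} compared the classes effectively. Our main concern is their theorem that $\TFAb_r$ has a functorial Turing computable embedding in $\FD_r$. The embedding sends $G$ to the fraction field $\Q(G)$ of its group algebra, and the difficulty is to show that $\Q(G)\cong\Q(H)$ implies $G\cong H$. Given a field isomorphism, let $A$ be the subgroup of $G$ whose monomials are sent to monomials. Everything follows once $G/A$ is known to be free.

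In \cite{HKM}, freeness comes from a discreteness argument, which combines Schinzel's bound on the multiplicities of roots of sparse polynomials with an inductive choice of small group elements. Lin and Wang \cite{LW} recently showed that $\Q(G)$ determines $G$ in every rank, finite or infinite. They prove that $\Q(H)^\times$ is free modulo monomials, a phenomenon that goes back to May \cite{May}. Even in finite rank, their argument follows irreducible polynomials up the tower of fields $F(t^{1/n!})$, splits each transition map, and then uses induction along a basis of the divisible hull of $H$.

In Section \ref{sec:groups} we replace these arguments by one homomorphism. Embed $H$ in $\R$, and read the monomial $X^h$ as the function $e^{hz}$. Recording orders of zeros and poles then embeds $G/A$ in a product of copies of $\Z$, and a subgroup of finite rank in such a product is free. The link between group algebras and exponential sums is classical; see Ritt \cite{R27,R29} and Everest and van der Poorten \cite{EP}. The one fact we need about entire functions is an easy case of Hadamard's factorization theorem, and we include its proof. The construction of $\Q(G)$ and the use of $A$ are from \cite{HKM}, and our way of viewing $A$ as an intersection follows \cite{LW}. We make no claim about infinite rank.

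Sections \ref{sec:fields} and \ref{sec:countable} treat the other two reductions of \cite{HKM}: the embedding of $\FD_r$ in $\FD_{r+1}$, and the countable reduction of an arbitrary $\Sigma^0_3$ equivalence relation to $\TFAb_1$. The three proofs are independent of one another, and none of them uses a result of \cite{HKM} or \cite{LW}.

\section{Turing computable reducibility and functors}

We identify a structure with its atomic diagram. The following notions come from \cite{CCKM} and \cite{MPSS}.

\begin{defn}
A \emph{Turing computable embedding}, or \emph{$tc$-embedding}, of a class $K$ in a class $K'$ is a Turing operator $\Phi:K\to K'$ that preserves both isomorphism and non-isomorphism. It is \emph{functorial} if a second Turing operator, given $\mathcal A,\mathcal B\in K$ and an isomorphism $f:\mathcal A\to\mathcal B$, computes an isomorphism $\Phi_*(f):\Phi(\mathcal A)\to\Phi(\mathcal B)$, and $\Phi_*$ preserves identities and composition.
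\end{defn}

\begin{remark}\label{rem:names}
Both of our embeddings produce the fraction field of an infinite integral domain. Suppose that the elements of the domain are given by a computable set of names, and that an oracle lets us add and multiply names and decide when two names denote the same element. The same is then true for formal fractions, by cross-multiplication. Listing the elements of the fraction field in the order of their least names gives a copy with universe $\omega$, uniformly in the oracle. An isomorphism of two such domains that is computable on names induces, uniformly, an isomorphism of these copies.
\end{remark}

\section{Embedding $\TFAb_r$ functorially in $\FD_r$}
\label{sec:groups}

\begin{thm}[{\cite[Theorem 4.1]{HKM}}]\label{thm:main}
Uniformly in $r>0$, the class $\TFAb_r$ has a functorial $tc$-embedding in $\FD_r$.
\end{thm}

We first recall a textbook consequence of Hadamard's factorization theorem \cite[Chapter 5]{SS}, with a direct proof.

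\begin{lem}[Hadamard]\label{lem:hadamard}
Let $U,V$ be nonzero entire functions, both bounded in absolute value by $e^{C(1+|z|)}$ for some constant $C$. If $U/V$ has no zeros or poles in $\C$, then $U=ce^{az}V$ for some $a\in\C$ and $c\in\C^\times$.
\end{lem}

\begin{proof}
Write $U/V=e^{\psi}$, with $\psi=\sum a_nz^n$ entire, and consider means over the circles $|z|=s\ge1$. By Jensen's formula, the mean of $\log|U|$ is bounded below independently of $s$. Since $|x|=2\max(x,0)-x$, the growth bound shows that the mean of $\bigl|\log|U|\bigr|$ is $O(s)$. The same holds for $V$, so the mean of $|\operatorname{Re}\psi|$ is $O(s)$. For $n\ge1$, the $n$-th Fourier coefficient of $\operatorname{Re}\psi(se^{i\theta})$ is $a_ns^n/2$. Hence $a_ns^n=O(s)$, and $a_n=0$ for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $G\in\TFAb_r$, the group algebra $\Q[G]$ has the $\Q$-basis $\{X^g:g\in G\}$, with $X^gX^{g'}=X^{g+g'}$. A \emph{monomial} is an element $cX^g$ with $c\in\Q^\times$.

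Since $G$ embeds in $\Q^r$, and $\Q^r$ embeds in $\R$, we may regard $G$ as a subgroup of $\R$. (This choice is used only in the verification, and need not be effective.) The functions $e^{az}$, for $a\in\C$, are linearly independent over $\C$, because they are eigenvectors of $d/dz$ with distinct eigenvalues. So
\[
\sum c_gX^g\longmapsto\sum c_ge^{gz}
\]
embeds $\Q[G]$ in the ring of entire functions. In particular, $\Q[G]$ is a domain, and its fraction field $\Q(G)$ is a field of meromorphic functions on $\C$.

Let $u_1,\ldots,u_r$ be linearly independent in $G$. The elements $X^{u_i}$ are algebraically independent, since their power products are distinct basis vectors of $\Q[G]$. Every $X^g$ has a positive power in the field that they generate. Thus $\Q(G)$ has transcendence degree $r$.

With finite formal sums as names, Remark \ref{rem:names} gives a copy $\Phi(G)$ of $\Q(G)$, by a procedure that does not depend on $r$. For an isomorphism $f:G\to H$, let $\Phi_*(f)$ be induced by $X^g\mapsto X^{f(g)}$. This is computable on names, and it preserves identities and composition. It remains to show that $\Phi$ preserves non-isomorphism. Let $\Z^\C$ be the group of all functions from $\C$ to $\Z$.

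\begin{lem}\label{lem:divisor}
There is a homomorphism $\dv_G:\Q(G)^\times\to\Z^\C$ whose kernel is exactly the group of monomials.
\end{lem}

\begin{proof}
Let $\dv_G(u)$ be the function $z\mapsto\ord_z(u)$, where zeros count positively and poles negatively. This is a homomorphism, and it vanishes on monomials. Conversely, suppose that $U,V\in\Q[G]$ are nonzero and $\dv_G(U/V)=0$. Lemma \ref{lem:hadamard} gives $U=ce^{az}V$. Choose a nonzero term $qe^{gz}$ of $V$. By linear independence, $cq\,e^{(a+g)z}$ is a term of $U$. Hence $cq\in\Q$ and $a+g\in G$, so $c\in\Q^\times$ and $a\in G$.
\end{proof}

\begin{lem}\label{lem:free}
Every subgroup $B$ of $\Z^\C$ of finite rank is free.
\end{lem}

\begin{proof}
The $\Q$-span of $B$ in $\Q^\C$ is finite-dimensional. The coordinate functionals have trivial common kernel on this space, so finitely many of them already do. These embed $B$ in some $\Z^n$.
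\end{proof}

Now let $G,H\in\TFAb_r$, and suppose that $\Q(G)\cong\Q(H)$. Use an isomorphism, which necessarily fixes $\Q$, to identify both with one field $F$. The monomials of the two presentations give copies of $G$ and $H$ inside $F^\times/\Q^\times$. Call these copies $G$ and $H$ again, and let $A=G\cap H$.

By Lemma \ref{lem:divisor}, $\dv_H$ induces a homomorphism $F^\times/\Q^\times\to\Z^\C$ with kernel $H$. It therefore embeds $G/A$ in $\Z^\C$. By Lemma \ref{lem:free}, $G/A$ is free, of rank $k=r-\rk(A)$. So the map $G\to G/A$ splits, and $G\cong A\oplus\Z^k$. Using $\dv_G$ in the same way, we get $H\cong A\oplus\Z^k$. Hence $G\cong H$.
\end{proof}

\section{Embedding $\FD_r$ in $\FD_{r+1}$}
\label{sec:fields}

The embedding in \cite{HKM} takes $F$ to the henselization of $F(t)$, and recovers $F$ as the residue field. It relies on the effective henselization of \cite{HT} and on the uniqueness of discrete henselian valuations. We keep the idea of recovering $F$ as a residue field. However, the folklore divisibility argument for uniqueness needs only square roots, and these can be computed directly.

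\begin{thm}[{\cite[Theorem 5.8]{HKM}}]
For every $r\ge0$, the class $\FD_r$ has a functorial $tc$-embedding in $\FD_{r+1}$.
\end{thm}

\begin{proof}
Let $F\in\FD_r$, and write $v$ for the $t$-adic valuation on Laurent series. For $y\in F[[t]]$, put
\[
\sigma(y)=\frac{y-y(0)}{t},\qquad
\rho(y)=\sqrt{1+ty}=\sum_{n\ge0}\binom{1/2}{n}(ty)^n.
\]
Let $D_F$ be the least subring of $F[[t]]$ that contains $F[t]$ and is closed under $\sigma$ and $\rho$. Let $\Phi(F)$ be its fraction field. This field is algebraic over $F(t)$, so it has transcendence degree $r+1$.

We name the elements of $D_F$ by terms built from $t$ and the elements of $F$ using $+,\cdot,\sigma,\rho$. From $F$ and a name for $y$, we can compute each coefficient of $y$. By recursion on the name, we can also compute a nonzero polynomial in $F(t)[Y]$ that vanishes at $y$. Sums and products are handled by the usual resultants, and if $P(Y)$ vanishes at $y$, then $P(y(0)+tY)$ vanishes at $\sigma(y)$ and $P((Y^2-1)/t)$ vanishes at $\rho(y)$.

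Clearing denominators, write the polynomial for $y$ as $Y^e(b+YQ(Y))$, where $0\ne b\in F[t]$ and $Q\in F[t][Y]$. If $y\ne0$, then $b=-yQ(y)$, and so $v(y)\le v(b)$. Thus we can decide whether $y=0$ from its first $v(b)+1$ coefficients, and Remark \ref{rem:names} applies. An isomorphism $f:F\to E$ acts on series coefficientwise, commutes with $\sigma$ and $\rho$, and so maps $D_F$ onto $D_E$. On names, it replaces each constant $a$ by $f(a)$. This makes $\Phi$ a computable functor.

The ring $O_F=\Phi(F)\cap F[[t]]$ is local, with maximal ideal $M_F=\Phi(F)\cap tF[[t]]$ and residue field $F$. So the next lemma shows that $\Phi(F)\cong\Phi(E)$ implies $F\cong E$.

\begin{lem}
Every isomorphism $\varphi:\Phi(F)\to\Phi(E)$ maps $O_F$ onto $O_E$.
\end{lem}

\begin{proof}
By closure under $\sigma$, each nonzero element of $D_F$ has the form $ct^k(1+ty)$, with $c\in F^\times$ and $y\in D_F$. An element of $1+M_F$ is therefore a quotient $(1+ty)/(1+ty')$ with $y,y'\in D_F$, and it has the square root $\rho(y)/\rho(y')$ in $1+M_F$. Iterating, it has a $2^n$-th root for every $n$.

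Let $w=v\circ\varphi$. For $x\in M_F$, the integer $w(1+x)$ is divisible by every $2^n$. Hence $w(1+x)=0$, and $w(x)\ge0$. For nonzero $x\in O_F$, we apply this to $tx^n\in M_F$ and get $w(t)+nw(x)\ge0$ for all $n$. So $w(x)\ge0$. This shows that $\varphi(O_F)\subseteq O_E$, and the same argument applies to $\varphi^{-1}$.
\end{proof}

Thus $\Phi$ is a functorial $tc$-embedding.
\end{proof}

\section{Countable reduction to $\TFAb_1$}
\label{sec:countable}

The following notion is due to Miller \cite{M}.

\begin{defn}
Let $E$ be an equivalence relation on $T\subseteq2^\omega$. A \emph{computable countable reduction} of $E$ to a class $K$ is a Turing operator that turns each sequence $(A_i)_{i\in\omega}$ from $T$ into a sequence $(G_i)_{i\in\omega}$ from $K$, so that $A_i\mathrel{E}A_j\iff G_i\cong G_j$ for all $i,j$.
\end{defn}

The theorem below has a precursor for equivalence relations on $\omega$. Ianovski, Miller, Ng, and Nies \cite{IMNN} proved that almost equality of c.e.\ sets is $\Sigma^0_3$-complete, using effectively inseparable Boolean algebras, and Ianovski \cite[Section 4.3]{I} transferred this to subgroups of $\Q$.

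The proof in \cite{HKM} assigns primes to pairs of indices. At each prime it keeps one group a single power ahead of the other, and it must repeatedly guess which of the two each remaining group should follow. We borrow the device of staying one power ahead. But we assign a prime to every way of dividing an initial segment of the indices into two sides, so no guessing is needed.

\begin{thm}[{\cite[Theorem 7.3]{HKM}}]
Isomorphism on $\TFAb_1$ is $\Sigma^0_3$, and every $\Sigma^0_3$ equivalence relation $E$ on a subspace of $2^\omega$ has a computable countable reduction to $\TFAb_1$.
\end{thm}

\begin{proof}
For a function $a$ from the primes to $\omega\cup\{\infty\}$, let $G(a)$ be the subgroup of $\Q$ generated by all $p^{-n}$ with $n\in\omega$ and $n\le a(p)$. We use Baer's criterion \cite{B}: $G(a)\cong G(b)$ if and only if $a$ and $b$ differ at only finitely many primes and are both finite at those primes. (This holds because the isomorphisms between nonzero subgroups of $\Q$ are multiplications by nonzero rationals.) Two groups of rank $1$ are isomorphic exactly when they have nonzero elements divisible by the same positive integers, and this condition is $\Sigma^0_3$.

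Choose a computable predicate $R$ such that, on the given subspace,
\[
A\mathrel{E}B\iff\exists x\,\forall y\,\exists z\ R(A,B,x,y,z).
\]
Let $(A_i)_{i\in\omega}$ be the input. A \emph{cut} is a pair $c=(k,S)$ with $k\in\omega$ and $S\subseteq\{0,\ldots,k\}$. It \emph{separates} $i$ and $j$ if exactly one of them is in $S$. Fix a computable bijection $c\mapsto p_c$ from the cuts to the primes. Let $h(c)\in\omega\cup\{\infty\}$ be the supremum of those $n$ for which
\begin{equation}\label{eq:cut}
(\exists i\in S)\,(\exists j\in\{0,\ldots,k\}\setminus S)\,(\exists x\le k)\,
(\forall y<n)\,\exists z\ R(A_i,A_j,x,y,z),
\end{equation}
where $\sup\emptyset=0$. Only finitely many triples $(i,j,x)$ are available in \eqref{eq:cut}. Hence $h(c)=\infty$ if and only if one of them satisfies $\forall y\,\exists z\,R(A_i,A_j,x,y,z)$. Define
\[
G_i=G(a_i),\qquad\text{where}\qquad
a_i(p_c)=\begin{cases}h(c)+1&\text{if }i\in S,\\ h(c)&\text{if }i\notin S,\end{cases}
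\]
and $\infty+1=\infty$.

Condition \eqref{eq:cut} is uniformly c.e.\ in the input, and therefore so are the infinite sets $G_i\subseteq\Q$. Enumerating each $G_i$ without repetition and pulling back addition gives its atomic diagram on $\omega$. All of the functions $a_i$ are infinite at the same primes. By Baer's criterion, $G_i\cong G_j$ if and only if only finitely many cuts $c$ with $h(c)<\infty$ separate $i$ and $j$.

Suppose that $A_i\mathrel{E}A_j$. Choose witnesses $x$ for $A_i\mathrel{E}A_j$ and $x'$ for $A_j\mathrel{E}A_i$. Every cut $c=(k,S)$ with $k\ge\max(i,j,x,x')$ that separates $i$ and $j$ has $h(c)=\infty$. There are only finitely many cuts with smaller $k$, so $G_i\cong G_j$.

Suppose instead that $A_i$ and $A_j$ are inequivalent. For each $k\ge i$, consider the cut $c=(k,\{l\le k:A_l\mathrel{E}A_i\})$. It separates $i$ and $j$. Since $E$ is an equivalence relation, it separates no two indices $l,m\le k$ with $A_l\mathrel{E}A_m$, and so $h(c)<\infty$. There are infinitely many of these cuts, so $G_i\not\cong G_j$.
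\end{proof}

\begin{thebibliography}{99}

\bibitem{B} R.~Baer, \emph{Abelian groups without elements of finite order}, Duke Math. J. \textbf{3} (1937), 68--122.

\bibitem{CCKM} W.~Calvert, D.~Cummins, J.~F.~Knight, and S.~Miller, \emph{Comparing classes of finite structures}, Algebra and Logic \textbf{43} (2004), 374--392.

\bibitem{EP} G.~R.~Everest and A.~J.~van der Poorten, \emph{Factorisation in the ring of exponential polynomials}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1293--1298.

\bibitem{FS} H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem{HT} M.~Harrison-Trainor, \emph{Computable valued fields}, Arch. Math. Logic \textbf{57} (2018), 473--495.

\bibitem{H} G.~Hjorth, \emph{Around nonclassifiability for countable torsion free abelian groups}, in: Abelian Groups and Modules (Dublin, 1998), Birkh\"auser, 1999, 269--292.

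\bibitem{HKM} M.-C.~Ho, J.~Knight, and R.~Miller, \emph{Torsion-free abelian groups of finite rank and fields of finite transcendence degree}, arXiv:2403.02488 (2024).

\bibitem{I} E.~Ianovski, \emph{Computable component-wise reducibility}, arXiv:1301.7112 (2013).

\bibitem{IMNN} E.~Ianovski, R.~Miller, K.~M.~Ng, and A.~Nies, \emph{Complexity of equivalence relations and preorders from computability theory}, J. Symbolic Logic \textbf{79} (2014), 859--881.

\bibitem{LW} J.~Lin and X.~Wang, \emph{Reconstruction of torsion-free abelian groups from rational group fields}, arXiv:2608.10381 (2026).

\bibitem{May} W.~May, \emph{Multiplicative groups of fields}, Proc. London Math. Soc. (3) \textbf{24} (1972), 295--306.

\bibitem{M} R.~Miller, \emph{Computable reducibility for Cantor space}, in: Structure and Randomness in Computability and Set Theory, World Scientific, 2020.

\bibitem{MPSS} R.~Miller, B.~Poonen, H.~Schoutens, and A.~Shlapentokh, \emph{A computable functor from graphs to fields}, J. Symbolic Logic \textbf{83} (2018), 326--348.

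\bibitem{R27} J.~F.~Ritt, \emph{A factorization theory for functions $\sum_{i=1}^n a_ie^{\alpha_ix}$}, Trans. Amer. Math. Soc. \textbf{29} (1927), 584--596.

\bibitem{R29} J.~F.~Ritt, \emph{On the zeros of exponential polynomials}, Trans. Amer. Math. Soc. \textbf{31} (1929), 680--686.

\bibitem{SS} E.~M.~Stein and R.~Shakarchi, \emph{Complex Analysis}, Princeton University Press, 2003.

\bibitem{T} S.~Thomas, \emph{The classification problem for torsion-free abelian groups of finite rank}, J. Amer. Math. Soc. \textbf{16} (2003), 233--258.

\bibitem{TV} S.~Thomas and B.~Velickovic, \emph{On the complexity of the isomorphism relation for fields of finite transcendence degree}, J. Pure Appl. Algebra \textbf{159} (2001), 347--363.

\end{thebibliography}

\end{document}
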